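\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\HFred}{HF_{\mathrm{red}}}

\title[Cables and Euler classes of taut foliations]{On cables, Dehn surgery and taut foliations with vanishing Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

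\begin{abstract}
Boyer, Gordon, Hu and McCoy proved that $p/q$-surgery on a knot $K$ in the $3$-sphere carries no co-orientable taut foliation of Euler class zero when $q$ is even and $|p/q|>2g(K)-1$. In this article, we give a proof which uses neither knot Floer homology nor the mapping cone formula. Passing to a cable of $K$ turns the problem into one about an even integer surgery, where a single exact triangle settles it. The theorem yields infinitely many small Seifert fibred, hyperbolic and toroidal rational homology spheres with left-orderable fundamental groups on which co-orientable taut foliations exist, but never have zero Euler class.

We also give a short derivation of the same authors' criterion for the normal bundle of a Seifert fibration to be trivial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A co-oriented taut foliation $\cF$ on a closed, oriented $3$-manifold $M$ has an Euler class $e(\cF)\in H^2(M)$, namely that of its tangent plane field. When $M$ is a rational homology sphere, the zero class is of particular interest because of the $L$-space conjecture \cite{BGW13}. Indeed, $e(\cF)$ is the obstruction to lifting Thurston's universal circle action of $\pi_1(M)$ to the real line \cite{BH19}, and a lift shows that $\pi_1(M)$ is left-orderable \cite{BRW05}. This motivates the following question.

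\begin{question}\label{que: basic}
Suppose that a rational homology $3$-sphere carries a co-orientable taut foliation. Can the foliation be chosen to have Euler class zero?
\end{question}

Boyer, Gordon, Hu and McCoy \cite{BGHM} showed that the answer is no. (For graph manifolds with $b_1>0$, see the later work of Xie \cite{Xie26}.) Their main results are an obstruction for Dehn surgeries on knots and a criterion for Seifert fibred manifolds. We reprove both in full generality. We do not revisit their results on negative surgeries on $L$-space knots, or their constructions of examples with prescribed homology.

\subsection{Dehn surgery on knots}

Write $K(p/q)$ for the result of $p/q$-surgery on a knot $K\subset S^3$, where $p>0$ and $q\neq 0$ are coprime, and write $g(K)$ for the genus of $K$.

\begin{theorem}[{\cite[Theorem 1.3]{BGHM}}]\label{thm: surgery}
Suppose that $K$ is a knot in $S^3$, that $q$ is even, and that $|p/q|>2g(K)-1$. Then every co-oriented taut foliation on $K(p/q)$ has non-zero Euler class.
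\end{theorem}

An earlier result of this kind, for foliations transverse to the core of the surgery torus, is due to Hu \cite[Theorem 1.12]{Hu23}.

Both the proof in \cite{BGHM} and ours start from the non-vanishing theorem for taut foliations (Theorem \ref{thm: nonvanishing}). It reduces the problem to showing that the reduced Heegaard Floer homology of $K(p/q)$ is zero in the spin$^c$ structure with $c_1=0$. In \cite{BGHM}, the reduced homology is computed in every spin$^c$ structure from the knot Floer complex of $K$, using the rational surgery mapping cone \cite{OS11} in a form due to Ni and Zhang \cite{NZ14}. A parity count and conjugation symmetry then single out the group in question.

We replace all of this by one observation about the cable $C$ of $K$ of slope $p/q>0$. Up to a lens space summand, $K(p/q)$ is the \emph{integer} surgery $C(pq)$, and the hypotheses of Theorem \ref{thm: surgery} give
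\[
pq \text{ is even} \qquad\text{and}\qquad pq\geq 2g(C).
\]
For such a surgery, the adjunction inequality kills one term of the exact triangle in the spin$^c$ structure labelled $pq/2$, which has $c_1=0$. No other spin$^c$ structure has to be examined.

The ingredients are not new. The description of $C(pq)$ is due to Gordon \cite[Corollary 7.3]{Gor83}, extending Moser \cite{Mos71}. It has been used in Heegaard Floer theory to study $L$-space cables \cite{Hed09, Hom11} and reducible surgeries \cite{HLZ15}. Combining the triangle with the adjunction inequality is a standard device of Ozsv\'ath and Szab\'o. As far as we know, what is new is their use to prove Theorem \ref{thm: surgery}.

As in \cite{BGHM}, known existence theorems now give all three kinds of counterexample to Question \ref{que: basic}.

\begin{corollary}[\cite{BGHM}]\label{cor: examples}
There are infinitely many hyperbolic, infinitely many small Seifert fibred, and infinitely many toroidal rational homology $3$-spheres $M$ such that $\pi_1(M)$ is left-orderable, $M$ has a co-oriented taut foliation, and every such foliation has non-zero Euler class.
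\end{corollary}

\subsection{Seifert fibrations}

Let $M=M\bigl(g;\,b,\tfrac{a_1}{b_1},\ldots,\tfrac{a_n}{b_n}\bigr)$ be a closed, oriented Seifert fibred manifold with orientable base orbifold $\cB$; the notation is recalled in \S\ref{subsec: notation}. Let $\nu_M$ be the normal bundle to the fibres, and put
\[
e(M)=b+\sum_{i=1}^n\frac{a_i}{b_i},\qquad \chi(\cB)=2-2g-n+\sum_{i=1}^n\frac1{b_i}.
\]

\begin{theorem}[{\cite[Theorems 3.3 and 1.9]{BGHM}}]\label{thm: seifert}
The class $e(\nu_M)$ is zero if and only if some integer $m$ satisfies
\begin{enumerate}
\item[(1)] $ma_i\equiv 1 \pmod{b_i}$ for $1\le i\le n$, and
\item[(2)] $m\,e(M)=\chi(\cB)$.
\end{enumerate}
If $M$ is a rational homology sphere with a co-oriented taut foliation $\cF$, the same condition is necessary and sufficient for $e(\cF)=0$.
\end{theorem}

Here the simplification is more modest. We read off the Poincar\'e dual of $e(\nu_M)$ from the zeros of one section, which removes the relative cochain computation of \cite[\S 3]{BGHM}. The resulting formula is the familiar one for the tangent bundle of a $2$-orbifold; compare \cite{FS92} and \cite[\S 2]{MOY97}. The Seifert fibrations for which $\nu_M$ has a nowhere zero section were also classified by Hammerlindl \cite{Ham20}, using fibre-preserving maps to the unit tangent bundle of $\cB$.

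\subsection*{Plan of the paper}
In \S\ref{sec: surgery} we state the Floer-theoretic results that we quote, and prove Theorem \ref{thm: surgery} and Corollary \ref{cor: examples}. Theorem \ref{thm: seifert} is proved in \S\ref{sec: seifert}, which can be read independently.

\section{Surgeries with even denominator}\label{sec: surgery}

\subsection{Results from Heegaard Floer homology}

Floer homology is taken over $\F=\Z/2$. For a rational homology sphere $Y$, the group $\HFred(Y,\fs)$ is the cokernel of $U^k$ on $HF^+(Y,\fs)$ for large $k$, and is isomorphic to the $U$-torsion submodule of $HF^-(Y,\fs)$. It is zero for $S^3$.

\begin{theorem}[{\cite{OS04b}, with \cite{ET98, Bow16, KR17}}]\label{thm: nonvanishing}
Let $\cF$ be a co-oriented taut foliation on an oriented rational homology $3$-sphere $M$. Let $\fs_\cF$ be the spin$^c$ structure of its tangent plane field, so that $c_1(\fs_\cF)=e(\cF)$. Then $\HFred(M,\fs_\cF)\neq0$.
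\end{theorem}

This is the theorem that $L$-spaces have no taut foliations, with the spin$^c$ structure recorded. In the proof given in \cite[\S\S 2--4]{OS04b}, $M$ cuts a closed symplectic $4$-manifold into two pieces with $b_2^+>0$, and the canonical spin$^c$ structure restricts to $\fs_\cF$. The corresponding $4$-manifold invariant is $\pm1$ and factors through $\HFred(M,\fs_\cF)$. See also the account in \cite{Lin24}.

We need three further facts, all from \cite{OS04a}. Let $J\subset S^3$ be a knot with Seifert surface $S$, and let $n>0$. We write $\widehat S$ for $S$ capped off with a disk, either in $J(0)$ or in the trace of $n$-surgery on $J$. For $i\in\Z$, let $\fu_i$ be the spin$^c$ structure on $J(0)$ with $\langle c_1(\fu_i),[\widehat S]\rangle=2i$. Let $\ft_i$ be the restriction to $J(n)$ of the spin$^c$ structure on the trace whose first Chern class takes the value $2i-n$ on $[\widehat S]$.

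\begin{enumerate}
\setlength{\itemsep}{.5em}
\item[(T)] \emph{The integer surgery triangle} (\cite[Theorem 9.19]{OS04a}; for the labelling see \cite[\S 7]{OS03}). For each $i$ there is an exact sequence of $\F[U]$-modules
\[
\cdots\to\bigoplus_{j\equiv i\ (\mathrm{mod}\ n)}HF^+(J(0),\fu_j)\to HF^+(J(n),\ft_i)\to HF^+(S^3)\to\cdots .
\]

\item[(A)] \emph{The adjunction inequality} \cite[Theorem 7.1]{OS04a}. If $S$ has genus $\gamma\geq1$, then $HF^+(J(0),\fu_j)=0$ whenever $|j|\geq\gamma$.

\item[(L)] \emph{Lens space summands.} If $Y$ is a rational homology sphere and $L$ is a lens space, then $\HFred(Y\# L,\fs\#\fl)\cong\HFred(Y,\fs)$ for all spin$^c$ structures $\fs$ and $\fl$. This is the connected sum formula \cite[Theorem 6.2]{OS04a}, since a genus one diagram gives $CF^-(L,\fl)\cong\F[U]$.
\end{enumerate}

\begin{lemma}\label{lem: even}
Let $n>0$ be even, and let $J\subset S^3$ be a knot with $2g(J)\leq n$. Then $J(n)$ has a spin$^c$ structure $\ft$ with $c_1(\ft)=0$ and $\HFred(J(n),\ft)=0$.
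\end{lemma}

\begin{proof}
Take $\ft=\ft_{n/2}$. It is the restriction of a spin$^c$ structure on the trace with $c_1=0$, so $c_1(\ft)=0$. By adding handles if necessary, choose $S$ to have genus exactly $n/2$. Every $j\equiv n/2\pmod n$ has $|j|\geq n/2$, so the direct sum in (T) is zero by (A). Hence $HF^+(J(n),\ft)\cong HF^+(S^3)$ as $\F[U]$-modules.
\end{proof}

\subsection{Cables}

Let $N$ be a tubular neighbourhood of $K$ and let $X$ be the exterior of $K$. For coprime $p\geq1$ and $q\geq2$, let $C\subset\partial N$ be a simple closed curve of slope $p/q$, regarded as a knot in $S^3$. The next lemma is classical (see \cite{Gor83}), and we include a proof for completeness.

\begin{lemma}\label{lem: cable}
\leavevmode
\begin{enumerate}
\item[(1)] $C(pq)\cong K(p/q)\# L$ for some lens space $L$.
\item[(2)] $2g(C)-1\leq pq-\bigl(p-q(2g(K)-1)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
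(1) The curve $C$ is homologous in $N$ to $q$ times the core, and in $X$ to $p$ times the meridian. So the framing that $\partial N$ induces on $C$ is $pq$. Surgery with this framing amounts to attaching a $2$-handle along $C$ to each of $X$ and $N$, and gluing the results along their boundary spheres. The first piece is a punctured $K(p/q)$. The second is a punctured lens space, whose first homology has order $q$.

(2) On $\partial N$ take $q$ parallel longitudes and $p$ parallel meridians. They cross in $pq$ points, and the oriented smoothing of all the crossings is $C$. Pushed slightly into $X$, the longitudes bound $q$ parallel copies of a minimal genus Seifert surface of $K$. Pushed slightly into $N$, the meridians bound $p$ disjoint disks. Joining these surfaces by a half-twisted band at each crossing gives a Seifert surface for $C$ of Euler characteristic $q(1-2g(K))+p-pq$.
\end{proof}

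\subsection{Proof of Theorem \ref{thm: surgery}}

\begin{proof}[Proof of Theorem \ref{thm: surgery}]
Replacing $K$ by its mirror image if necessary, we may assume that $q>0$. Put $M=K(p/q)$. Since $p>q(2g(K)-1)$, Lemma \ref{lem: cable}(2) gives $2g(C)\leq pq$. Since $pq$ is even, Lemma \ref{lem: even} provides a spin$^c$ structure $\fs\#\fl$ on $C(pq)\cong M\#L$ with zero first Chern class and zero reduced homology. Thus $c_1(\fs)=0$, and $\HFred(M,\fs)=0$ by (L).

Since $p$ is odd, $H^2(M)\cong\Z/p$ has no $2$-torsion, so a spin$^c$ structure on $M$ is determined by its first Chern class. A co-oriented taut foliation $\cF$ with $e(\cF)=0$ would therefore have $\fs_\cF=\fs$, contrary to Theorem \ref{thm: nonvanishing}.
\end{proof}

\begin{remark}
The parity of $q$ is used twice: it makes $pq$ even and it makes $p$ odd. The argument does not decide whether $|q|>1$ would suffice, which is \cite[Question 1.8]{BGHM}.
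\end{remark}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor: examples}]
Let $p\geq7$ be odd, let $E$ be the figure eight knot, and let $T$ be the right-handed trefoil. The knots $E$, $T$ and $T\#T$ have genus at most two, so Theorem \ref{thm: surgery} applies to each of the three manifolds below. Each has first homology $\Z/p$, so varying $p$ gives three infinite families.
\begin{enumerate}
\setlength{\itemsep}{.4em}
\item[(1)] The manifold $E(p/2)$ is hyperbolic, as is every non-integral surgery on $E$ \cite[Chapter 4]{Thu79}. Every non-trivial surgery on $E$ has a co-oriented taut foliation \cite{Rob01} and a left-orderable fundamental group \cite{Zung24}.

\item[(2)] The manifold $T(-p/2)$ is Seifert fibred over $S^2(2,3,p+12)$ \cite{Mos71}. It has a co-oriented taut foliation, as does every surgery on $T$ of slope less than $1$ \cite{Rob01}.

\item[(3)] The manifold $(T\#T)(p/2)$ is the union of two trefoil exteriors and a Seifert fibred piece over an annulus with one cone point of order $2$. It is therefore a toroidal graph manifold. The fibre of the middle piece is a meridian of each trefoil, so the fibrations do not match and the manifold is not Seifert fibred. It has a co-oriented taut foliation, as does every non-trivial surgery on a sum of two non-trivial fibred knots \cite[Theorem 6.1]{DR21}.
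\end{enumerate}
In (2) and (3) the fundamental group is left-orderable, because this holds for every Seifert fibred or graph manifold rational homology sphere with a co-oriented taut foliation \cite{BRW05, BC17}.
\end{proof}

\section{The normal bundle of a Seifert fibration}\label{sec: seifert}

\subsection{Notation}\label{subsec: notation}

Put $a_0=b$ and $b_0=1$. Let $F$ be a compact oriented surface of genus $g$ with oriented boundary circles $\mu_0,\ldots,\mu_n$, and let $h$ be the class of a fibre of $F\times S^1$. The manifold $M$ is obtained from $F\times S^1$ by attaching solid tori $N_0,\ldots,N_n$, where the meridian of $N_i$ is $\pm(a_ih+b_i\mu_i)$, with $b_i>0$ coprime to $a_i$. From now on, sums over $i$ run from $0$ to $n$. In particular,
\[
e(M)=\sum_i\frac{a_i}{b_i},\qquad \chi(\cB)=\chi(F)+\sum_i\frac1{b_i}.
\]

Let $c_i$ be the core of $N_i$, oriented as a fibre. In $H_1(N_i)\cong\Z$ we have $h=b_ic_i$, and hence $\mu_i=-a_ic_i$. The group $H_1(F\times S^1)$ is the direct sum of $\Z^{2g}$ and the group generated by $h,\mu_0,\ldots,\mu_n$ subject to $\sum_i\mu_i=0$. So the Mayer--Vietoris sequence gives
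\begin{equation}\label{eqn: homology}
H_1(M)=\Z^{2g}\oplus\Bigl\langle h,c_0,\ldots,c_n \Bigm| h-b_ic_i\ \ (0\le i\le n),\ \ \sum_i a_ic_i\Bigr\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{thm: seifert}}

\begin{proof}[Proof of Theorem \ref{thm: seifert}]
Over $N_i\cong D^2\times S^1$, identify $\nu_M$ with the tangent planes of the meridian disks and take the outward radial section. It vanishes only along $c_i$, with index $+1$. Over $F\times S^1$, pull back a vector field on $F$ which has non-degenerate zeros and points inwards along $\partial F$. By the Poincar\'e--Hopf theorem, its indices sum to $\chi(F)$. Along each torus $\partial N_i$ both sections point out of $N_i$, so they can be joined without creating zeros. The zero set of the resulting section shows that $e(\nu_M)$ is Poincar\'e dual to
\[
\chi(F)\,h+\sum_i c_i .
\]
By \eqref{eqn: homology}, this class is zero if and only if there are integers $m,y_0,\ldots,y_n$ with
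\[
\chi(F)\,h+\sum_i c_i=\sum_i y_i(h-b_ic_i)+m\sum_i a_ic_i
\]
in the free abelian group on $h,c_0,\ldots,c_n$. The coefficients of the $c_i$ agree exactly when $y_i=(ma_i-1)/b_i$, and these numbers are integers exactly when (1) holds. The coefficients of $h$ then agree exactly when $\chi(F)=m\,e(M)-\sum_i1/b_i$, which is (2).

Finally, a co-oriented taut foliation on a Seifert fibred rational homology sphere can be isotoped to be transverse to the fibres (\cite[Corollary 7]{Bri93}, \cite[Proposition 6.1]{BC17}). Its Euler class is therefore $\pm e(\nu_M)$, which gives the last assertion.
\end{proof}

\end{document}
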